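\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ti}{\tilde}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ai}{Ai}
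\DeclareMathOperator{\Bi}{Bi}

\numberwithin{equation}{section}

\begin{document}

\title{Inverse Spectral Theory for Singular Weyl Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse spectral problem for singular Weyl functions in the class of
canonical systems. For odd $p$, a measure is the spectral measure of a system whose
distinguished entire solution has genus at most $p$ if and only if some nonzero real
entire function of genus at most $p$ with real zeros is square integrable. The solutions
of the inverse problem are then parametrized by $\R^p$. A weighted form of the theorem
holds for arbitrarily fast growth and covers every system which has a singular Weyl
function. In particular, we obtain a Borg--Marchenko theorem for Schr\"odinger operators
with strongly singular potentials which needs neither growth bounds nor high energy
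asymptotics. As applications, we characterize the Stark operators by their spectral
measure and we describe the spectral measures of Krein strings with an entrance boundary,
a problem left open by Kotani.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

This paper deals with the inverse spectral problem for Schr\"odinger operators
\be\label{schr}
H = -\frac{d^2}{dx^2} + q(x), \qquad x\in(a,b),
\ee
where $q\in L^1_{\mathrm{loc}}(a,b)$ is real and both endpoints may be singular, and for
the canonical systems of which they are special cases. When $a$ is regular, the theory
rests on two results. By the theorem of Borg and Marchenko the Weyl function determines
the potential. By the theorem of de Branges \cite{db}, which extends Krein's theorem on
strings, every Herglotz--Nevanlinna function is the Weyl function of exactly one
canonical system.

A scalar Weyl function is available far beyond the regular case. What is needed is a real
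entire solution $\phi(z,x)$ which lies in the domain of the operator near $a$, and it
exists precisely when the part of the operator near $a$ has discrete spectrum. Building on
Kodaira \cite{kod} and Gesztesy and Zinchenko \cite{gz}, Kostenko, Sakhnovich, and Teschl
\cite{kst} showed that this assumption alone yields a singular Weyl function $M(z)$,
analytic off the real axis, together with a spectral measure $\rho$ and the usual direct
spectral theory.

Neither of the two inverse theorems has been available in this generality. The solution
$\phi$ can be multiplied by $\E^{g(z)}$ with any real entire $g$, which multiplies $\rho$
by $\E^{-2g}$. Nor does it help to choose $\phi$ of minimal growth: the Stark operators
$-d^2/dx^2-Fx$, $F>0$, have solutions of order $3/2$ for which $M(z)=\I$, whatever the
value of $F$. The known uniqueness theorems therefore rely on a comparison of the
solutions $\phi_0$ and $\phi_1$ of the two operators at infinity. In \cite{kst} and in
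Eckhardt and Teschl \cite{et} the solutions have finite order and $\phi_1/\phi_0\to1$
along rays. In Eckhardt \cite{e1} the quotient is of bounded type, so that the ordering
theorem of de Branges applies.

Less is known about existence. Measures of polynomial growth were treated by Kotani
\cite{ko1}, \cite{ko2} for strings and by Langer and Woracek \cite{lw} for canonical
systems. Discrete spectra with $\sum|\lam_j|^{-1}<\infty$ were treated by Eckhardt
\cite{e2}, \cite{e3}, in the second paper by way of the coupling problem of \cite{et2}.
Even for strings with an entrance boundary, where $\phi$ has genus zero and a natural
normalization, Kotani \cite{ko2} points out that no characterization of the spectral
measures is known.

Our aim is to settle both questions. For solutions of finite order the answer is as
follows (Theorem~\ref{thm:genus}). {\em Let $p$ be odd. A measure $\rho$ is the spectral
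measure of a canonical system with $\phi$ of genus at most $p$ if and only if
$\int A^2d\rho<\infty$ for some real entire function $A\not\equiv0$ of genus at most $p$
with only real zeros. In this case $p$ explicit real invariants map the set of all
solutions of the inverse problem bijectively onto $\R^p$.} So the spectral measure misses
exactly $p$ numbers, and they can be prescribed freely. The condition on $\rho$ holds as
soon as $\log(1+\rho([-r,r]))=o(r^{p+1})$, and this rate is optimal.

Finite order is not essential. Our main result, Theorem~\ref{thm:main}, gives a bijection
of the same kind for every weight $w$ from a class which contains functions of arbitrarily
fast growth, and every system with a singular Weyl function is covered by some $w$. No
semiboundedness and no assumption on the spectral type is made. We stress that the
existence part produces a canonical system, as the theorem of de Branges does. We do not
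determine which data lead to the special form \eqref{schr}. The uniqueness part applies to
\eqref{schr} as it stands (Corollary~\ref{cor:bm}).

The proof works with the quotient $Q=\psi/\phi$ of the two Weyl solutions at a suitable
point, which is introduced in Section~\ref{sec:q}. It has no zeros in the upper half
plane, and in Section~\ref{sec:er} we represent its logarithm by a weighted Cauchy integral.
The density is a variant of the xi function of Gesztesy and Simon \cite{gs}. On the real
axis we have $\im Q=\pi\rho'$, so that, roughly speaking, the argument of $Q$ dictates its
modulus. This is a scalar nonlinear Riemann--Hilbert problem. Comparison principles are
familiar for regular problems of this type (see \cite{weg}). In Section~\ref{sec:bm} we
prove one which admits arbitrary measures as well as the poles of $Q$. It takes over the
role of the Phragm\'en--Lindel\"of theorem in the uniqueness proof.

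In Section~\ref{sec:inv} we turn to existence. As in the work of Krein and de Branges we
approximate by measures of finite support. The difficulty is to keep eigenvalues from
escaping to infinity, and it is resolved by the same comparison principle.

In Section~\ref{sec:ex} we find all solutions for Lebesgue measure and $p=1$. It turns
out that the Stark operators are the only Schr\"odinger operators among them.
Section~\ref{sec:str} answers Kotani's question. In particular, every measure on
$[0,\infty)$ with a finite Laplace transform belongs to a string with an entrance boundary.
Appendix~\ref{app} contains the required estimates for weights and Cauchy integrals.

\section{The Weyl quotient}
\label{sec:q}

We consider canonical systems
\be\label{cs}
JY'=z\cH(x)Y,\qquad x\in(a,b),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\ee
where $\cH\ge0$ is a real, locally integrable $2\times2$ matrix function whose trace is
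positive a.e.\ and is integrable near neither endpoint. An interval is called
{\em indivisible} if $\cH=h(x)e^\top e$ on it for a constant real row vector $e$. We exclude
the case that $(a,b)$ itself is indivisible. The Wronskian of two solutions is
$W(Y,Z)=Y_1Z_2-Y_2Z_1$, and every solution satisfies
\be\label{flux}
\frac{d}{dx}\im(Y_1^*Y_2)=-\im(z)\,Y^*\cH Y.
\ee
A solution is called square integrable if $Y^*\cH Y$ is integrable. All measures on $\R$
are assumed finite on compact sets, and real constants count as Herglotz--Nevanlinna functions.

For nonreal $z$ there are solutions $u_-$ and $u_+$, unique up to a factor, which are square
integrable near $a$ and $b$, respectively. For these, $\im(Y_1^*Y_2)$ tends to zero at the
corresponding endpoint. The Weyl functions with base point $c$,
\[
m_\pm(z)=\pm\frac{u_{\pm,2}(z,c)}{u_{\pm,1}(z,c)},
\]
are Herglotz--Nevanlinna functions or identically $\infty$. We will use the regular inverse
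theorem in the following form (see \cite[Chap.~5]{rem}).

\begin{theorem}[de Branges]\label{thm:db}
The map $\cH\mapsto m_+$ is a bijection from the systems on $(c,\infty)$ with $\tr\cH=1$
onto the set consisting of the Herglotz--Nevanlinna functions and $\infty$. If the Weyl
functions converge locally uniformly, then the solutions with given initial values converge
locally uniformly in $(z,x)$. Real rational functions correspond to systems made up of
finitely many indivisible intervals. The same holds for $m_-$ and $(-\infty,c)$.
\end{theorem}

Our only standing assumption is that of \cite{gz} and \cite{kst}, discreteness of the
spectrum near $a$.

\begin{hypothesis}\label{hyp}
The function $m_-$ is real meromorphic on $\C$, or identically $\infty$, for one and hence
for every $c$.
\end{hypothesis}

As in \cite[Lem.~2.2]{kst}, it holds if and only if there is a real entire solution
$\phi(z,x)$ which is nontrivial and square integrable near $a$ for every $z$. (Square
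integrability extends from nonreal to real $z$ by \eqref{flux} and Fatou's lemma.) We call
$(\cH,\phi)$ a {\em pair}. Two pairs are {\em equivalent} if
\be\label{equiv}
\ti\cH(x)=\eta'(x)\,S^{-\top}\cH(\eta(x))S^{-1},\qquad \ti\phi(z,x)=S\phi(z,\eta(x)),
\ee
where $S\in\mathrm{SL}_2(\R)$ and $\eta$ is an increasing bijection such that $\eta$ and
$\eta^{-1}$ are locally absolutely continuous. The proof of \cite[Lem.~2.4]{kst} gives a
real entire solution $\theta$ with $W(\theta,\phi)=1$. By \eqref{flux}, $u_+$ and $u_-$ are
linearly independent since $(a,b)$ is not indivisible. Hence the singular Weyl function is
well defined by requiring that
\[
\psi(z,x)=\theta(z,x)+M(z)\phi(z,x)
\]
be square integrable near $b$. The solution $\psi$ does not depend on the choice of $\theta$.

\begin{lemma}\label{lem:mark}
Let $\omega\in\C\setminus\{0\}$. Among the functions
\be\label{defQ}
Q(z)=\frac{e\,\psi(z,c)}{e\,\phi(z,c)},
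\ee
where $c\in(a,b)$ and $e\neq0$ is a real row vector, there is exactly one with
$Q(\I)=\omega$. The corresponding points $c$ form a compact interval.
\end{lemma}

\begin{proof}
The solution $u=\psi(\I,\cdot)-\omega\phi(\I,\cdot)$ is square integrable near neither
endpoint. So $\im(u_1^*u_2)$ is nonincreasing, runs from $+\infty$ to $-\infty$, and
vanishes exactly on a nonempty compact interval $I$. Since $W(\psi,\phi)=1$, the condition
$Q(\I)=\omega$ is equivalent to $e\,u(c)=0$. This has a real solution $e\ne0$, unique up
to a factor, precisely when $c\in I$. On $I$ we have $\cH u=0$ a.e. Thus $u$ is constant
and $\cH=h\,e^\top e$ there, and $eJe^\top=0$ shows that $eY$ is constant on $I$ for every
solution $Y$ and every $z$.
\end{proof}

Let $Q$ be as in the lemma. Passing to an equivalent pair we can assume $e=(1,0)$. Write
$\phi(z,c)=(\alpha(z),\beta(z))^\top$ and $\theta(z,c)=(\gamma(z),\delta(z))^\top$. Then
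$m_+$ and $m_-=-\beta/\alpha$ are finite. The zeros $\mu$ of $\alpha$ are real and simple,
and $\dot\alpha(\mu)\beta(\mu)>0$, where the dot denotes the derivative in $z$. Evaluating
$\phi_1\psi_1$ and $\phi_2\psi_2$ at $c$ we obtain two Herglotz--Nevanlinna functions
\be\label{defG}
G=\frac{-1}{m_++m_-}=\alpha\gamma+\alpha^2M,\qquad
G^N=\frac{m_+m_-}{m_++m_-}=\beta\delta+\beta^2M.
\ee
Since $\alpha$ and $\beta$ have no common zeros, there is a unique measure $\rho\ge0$ such
that the measures of $G$ and $G^N$ are $\alpha^2d\rho$ and $\beta^2d\rho$. For every bounded
open interval $I$, the function $M(z)-\int_I(\lam-z)^{-1}d\rho(\lam)$ is analytic across $I$
and real on $I$. So $\rho$ is the {\em spectral measure}, obtained from $M$ by Stieltjes
inversion as in \cite[Sect.~3]{kst}. It depends only on the equivalence class of the pair.

Now
\be\label{QG}
Q=\frac{G}{\alpha^2}=M+\frac{\gamma}{\alpha}.
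\ee
The first expression shows that $Q$ has no zeros in $\C_+$. Since $\gamma\beta=1$ at the
zeros of $\alpha$, the second shows that
\be\label{Qloc}
Q(z)=\int_I\frac{d\nu(\lam)}{\lam-z}+h_I(z),\qquad
\nu=\rho-\sum_{\alpha(\mu)=0}\frac{\delta_\mu}{\dot\alpha(\mu)\beta(\mu)}\le\rho,
\ee
where $h_I$ is analytic across $I$ and real on $I$, and $\delta_\mu$ is the unit mass at $\mu$.
The inequality $\nu\le\rho$ will be crucial.

A nondecreasing function $n:\R\to\Z$ will be called a {\em counting function}. For any branch
of $\log(Q/\I)$ on $\C_+$, \eqref{QG} gives
\be\label{defxi}
\xi(\lam):=\frac1\pi\im\log\frac{Q(\lam+\I0)}{\I}=\zeta(\lam)+2n(\lam)
\ee
a.e., where $\zeta=\pi^{-1}\arg(G/\I)\in[-\frac12,\frac12]$ and $n$ is a counting function
with unit jumps at the zeros of $\alpha$. The {\em Weyl quotient} of the pair is the function
\eqref{defQ} with $Q(\I)=\I$, and for it we use the branch which vanishes at $\I$.
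Unless stated otherwise, $Q$, $\xi$, $\zeta$, and $n$ refer to this choice.

Lower triangular matrices $S$ in \eqref{equiv} multiply $G$ by a positive constant and shift
$m_-$ by a real one. Hence we can arrange that
\be\label{std}
e=(1,0),\qquad |G(\I)|=1,\qquad \re m_-(\I)=0,\qquad c\text{ is as small as possible}.
\ee

\begin{lemma}\label{lem:det}
Under \eqref{std}, $Q$ and $\rho$ determine $m_+$, $m_-$, and $\alpha^2$. Consequently they
determine the pair up to equivalence.
\end{lemma}

\begin{proof}
The even integer nearest to $\xi$ is $2n$. So $Q$ determines $\zeta$, hence $G$ by the
exponential representation of Herglotz--Nevanlinna functions, and hence $\alpha^2$. Next, $Q$
determines $\nu$ by Stieltjes inversion, and $\rho-\nu$ gives the numbers
$\dot\alpha(\mu)\beta(\mu)$. Thus the residues $-\beta(\mu)/\dot\alpha(\mu)$ of $m_-$ are known.

If the integral representation of $m_-$ had a linear term, then by Theorem~\ref{thm:db} the
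point $c$ would be preceded by an interval on which $\cH=\diag(h,0)$. There $\phi_1$ and
$\psi_1$ are independent of $x$, contradicting the minimality of $c$. So $m_-$ and
$m_+=-1/G-m_-$ are known. They determine $\cH$ by Theorem~\ref{thm:db}, and the sign of
$\phi$ is changed by $S=-1$.
\end{proof}

\begin{remark}\label{rem:schr}
Let $y_1,y_2$ be real solutions of $-y''+qy=0$ with $y_1y_2'-y_1'y_2=1$. The substitution
$(y,y')=Y_1(y_1,y_1')+Y_2(y_2,y_2')$ turns $-y''+qy=zy$ into \eqref{cs} with
$\cH=(y_1,y_2)^\top(y_1,y_2)$. It preserves Wronskians, and $Y^*\cH Y=|y|^2$. At a limit
circle endpoint the boundary condition reads $eY=0$, and after a change of variable we attach
a half-line on which $\cH=e^\top e$. In this way $M$ and $\rho$ are those of \cite{kst}.

If two such systems are equivalent, we can absorb $S$ into the choice of $y_1,y_2$ and obtain
$\ti y_2/\ti y_1=(y_2/y_1)\circ\eta$ and $\ti y_1^2=\eta'\,y_1^2\circ\eta$. Differentiating the
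first identity and using the second gives $\eta'=1$. Hence the two operators, including their
intervals and boundary conditions, are translates of each other.
\end{remark}

\section{An exponential representation for the Weyl quotient}
\label{sec:er}

A {\em weight} is an even real entire function $w$ with $w(\I)=0$ and $w(0)\ge1$ such that
$w(t)/(1+t^2)$ is nondecreasing on $[0,\infty)$ and $1/w$ is Lipschitz on $\R$. The basic
examples are
\[
w_p(z)=(1+z^2)^{(p+1)/2},\qquad p=1,3,5,\dots
\]
Fix a weight. Let $L^1_w$ be the space of real functions which are integrable with respect to
$dt/((1+|t|)w(t))$. For $\xi\in L^1_w$ and for bounded real $\zeta$ set
\begin{align}
\cC\xi(z)&=\int_\R\frac{\xi(t)\,dt}{w(t)(t-z)},\qquad z\in\C_+,\\ \label{defD}
\cD\zeta(z)&=\int_\R\left(\frac1{t-z}-\frac{t}{1+t^2}-\frac{w(z)}{w(t)(t-z)}\right)\zeta(t)\,dt.
\end{align}
Then $\im(w\cC\xi)=\pi\xi$ a.e.\ on $\R$. By dominated convergence, $\cC\xi(yz)\to0$ as
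$y\to\infty$, locally uniformly in $z\in\C_+$ and uniformly for all $\xi$ with a common
majorant in $L^1_w$. The function $\cD\zeta$ is real entire (Lemma~\ref{lem:D}).

For a counting function $n\in L^1_w$ put
\[
A_n=\exp(-w\,\cC n).
\]
Since $w(z)\cC n(z)-\int_I n(t)(t-z)^{-1}dt$ is real analytic on every bounded open interval
$I$, $A_n$ extends to a real entire function. Its zeros are the jumps of $n$, counted with
their heights.

Any Herglotz--Nevanlinna function $G\not\equiv0$ has the exponential representation
$G=\I|G(\I)|\exp(\cD\zeta+w\cC\zeta)$ with $\zeta=\pi^{-1}\arg(G/\I)$. Therefore
\be\label{key}
\I\exp\big(w\,\cC(\zeta+2n)\big)=\frac{G}{|G(\I)|\,\E^{\cD\zeta}A_n^2}.
\ee

We say that a pair is of {\em class $w$} if the function $n$ in \eqref{defxi} lies in $L^1_w$.
This is a condition on the density of the eigenvalues of the part of the system near $a$.
By Lemma~\ref{lem:w}, any finite number of pairs are of class $w$ for a common weight.

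\begin{theorem}\label{thm:er}
The Weyl quotient of a pair of class $w$ satisfies
\be\label{er}
\log\frac{Q(z)}{\I}=E(z)+w(z)\int_\R\frac{\xi(t)\,dt}{w(t)(t-z)},\qquad z\in\C_+,
\ee
where $E$ is real entire and $E(\I)=0$. Moreover,
\be\label{alpha}
\alpha^2=|G(\I)|\,\E^{\cD\zeta-E}A_n^2.
\ee
\end{theorem}

\begin{proof}
Define $E$ on $\C_+$ by \eqref{er}. Then $E(\I)=0$, and \eqref{alpha} follows from \eqref{QG}
and \eqref{key}. As $\alpha$ and $A_n$ have the same zeros, $E$ extends to an entire function.
Its imaginary part vanishes on $\R$ by \eqref{defxi}.
\end{proof}

We attach to the pair the function $E$ and the number
\be\label{deftau}
\tau=\im\cC\xi(\I)=\int_\R\frac{\xi(t)\,dt}{(1+t^2)w(t)},
\ee
and call it {\em normalized} if $E=0$. Replacing $\phi$ by $\E^{g}\phi$ multiplies $\rho$ and
all functions \eqref{defQ} by $\E^{-2g}$. If $g(\I)=0$, it leaves $\xi$ and $\tau$ unchanged and
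replaces $E$ by $E-2g$. In particular, the choice $g=E/2$ normalizes the pair.

We say that $\phi$ has {\em genus at most $p$} if this is true of all entire functions
$e\,\phi(\cdot,x)\not\equiv0$ with $e$ real. This holds if $\phi$ has order less than $p+1$.

\begin{lemma}\label{lem:genus}
Let $w=w_p$. The nonzero real entire functions of genus at most $p$ with only real zeros are
the functions $\pm\E^PA_n$, where $n\in L^1_w$ is a counting function and $P$ is a real
polynomial of degree at most $p$. The solution $\phi$ has genus at most $p$ if and only if the
pair is of class $w$ and $E$ is a polynomial of degree at most $p$.
\end{lemma}

\begin{proof}
We have $n\in L^1_w$ if and only if its jumps satisfy $\sum(1+|\mu_j|)^{-p-1}<\infty$. The
logarithm of a Weierstrass product of genus $p$ is obtained by integrating $-n$ against
$z^{p+1}t^{-p-1}(t-z)^{-1}$. This kernel differs from $w(z)w(t)^{-1}(t-z)^{-1}$ by a polynomial
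in $z$ of degree at most $p$ with coefficients $O(|t|^{-p-2})$ as $|t|\to\infty$. This proves
the first claim. Since $\cD\zeta$ is a polynomial of degree at most $p$, \eqref{alpha} gives
the second claim with $\alpha$ in place of $\phi$.

It remains to compare $\alpha$ with any other $\ti\alpha=\ti e\,\phi(\cdot,x)\not\equiv0$. By
\eqref{flux}, $\Phi=\phi_1+\I\phi_2$ satisfies $|\Phi|\ge|\phi|$ in $\C_+$, and hence
$|\partial_x\log\Phi|\le\sqrt2\,|z|\tr\cH$. Moreover, $\Phi(\cdot,c)/\alpha=1-\I m_-$ has
bounded argument, and after a rotation so has $\Phi(\cdot,x)/\ti\alpha$. Thus
$\arg(\ti\alpha/\alpha)=O(1+|z|)$ in $\C_+$, and the counting function $\ti n$ of $\ti\alpha$
satisfies $\ti n-n=O(1+|t|)$. For the weight $w_1$ and a suitable branch, the function
$\log(\pm\ti\alpha/\alpha)+w\cC(\ti n-n)$ is real entire with imaginary part $O(|z|\log|z|)$, so
it is linear. Passing to $w_p$ adds a polynomial of degree at most $p$. Hence $\ti\alpha$ has
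genus at most $p$ whenever $\alpha$ has.
\end{proof}

\section{A Borg--Marchenko uniqueness result}
\label{sec:bm}

We call $\xi_*\in L^1_w$ a {\em supersolution} for a measure $\rho$ if
\be\label{super}
\I\exp(w\,\cC\xi_*)=\frac{G_*}{A^2},
\ee
where $A$ is real entire with only real zeros and $G_*$ is a Herglotz--Nevanlinna function
whose measure is at least $A^2d\rho$. By \eqref{QG}, the function $\xi$ of a normalized pair
is a supersolution for its own spectral measure.

\begin{theorem}[Comparison principle]\label{thm:comp}
Let $\xi$ belong to a normalized pair of class $w$ with spectral measure $\rho$, and let $\xi_*$
be a supersolution for $\rho$. Then $\cC(\xi-\xi_*)$ takes no value from $(0,\infty)$ in $\C_+$.
\end{theorem}

\begin{proof}
Suppose it takes the value $s_0>0$. It is not constant, since it tends to zero along the
imaginary axis.

We first perturb $G_*$. For $\eps\ge0$ let $G_\eps=G_*+\I\eps$ and
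$\zeta_\eps=\pi^{-1}\arg(G_\eps/\I)$ on $\R$. The boundary values of $G_*$ are finite and nonzero
a.e., so $\zeta_\eps\to\zeta_0$ boundedly a.e. With $\xi_\eps=\xi_*+\zeta_\eps-\zeta_0$ we have
\be\label{supereps}
\I\exp(w\,\cC\xi_\eps)=\frac{G_\eps}{A^2\E^{d_\eps}},\qquad
d_\eps=\log\left|\frac{G_\eps(\I)}{G_*(\I)}\right|+\cD(\zeta_\eps-\zeta_0).
\ee
By Lemma~\ref{lem:D}, $d_\eps/w\to0$ uniformly on $\R$. Using Hurwitz's theorem, fix $\eps>0$
such that $|d_\eps|\le s_0w$ on $\R$ and $g=\cC(\xi-\xi_\eps)$ takes the value $s_0$ at some
$z_0\in\C_+$. By Lemma~\ref{lem:circ} there is an $R>|z_0|$ with $|g|<s_0$ on the semicircle
$|z|=R$. Consider the nonempty set
\[
\Sigma=\{z\in\C_+ : |z|\le R,\ g(z)\in[s_0,\infty)\}.
\]
We claim that $\Sigma$ has positive distance from $\R$. If $z\in\Sigma$ and $s=g(z)$, then
$Q=\I\exp(w\cC\xi)$ and \eqref{supereps} give
\be\label{hit}
G_*(z)+\I\eps=B_s(z)Q(z),\qquad B_s=A^2\E^{d_\eps-sw}.
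\ee
Let $I=(-R-1,R+1)$. The real entire functions $B_s$, $s\ge s_0$, satisfy $0\le B_s\le A^2$ on
$\R$. They are uniformly bounded on a complex neighborhood of $\bar I$, because $\re w>0$ there.
By \eqref{Qloc},
\[
B_s(z)Q(z)-\int_I\frac{B_s(\lam)\,d\nu(\lam)}{\lam-z}
=B_s(z)h_I(z)+\int_I\frac{B_s(z)-B_s(\lam)}{\lam-z}\,d\nu(\lam).
\]
In a neighborhood of $[-R,R]$ the right-hand side is analytic, real on the real axis, and
bounded uniformly in $s$. So its imaginary part is $O(\im z)$ uniformly in $s$. Since
$B_s\,d\nu\le A^2d\rho$, which is dominated by the measure of $G_*$, we obtain
\[
\im\big(B_s(z)Q(z)\big)\le\im G_*(z)+C\im z
\]
for all $s\ge s_0$ and all $z\in\C_+$ close to $[-R,R]$. For such $z$, \eqref{hit} implies
$\im z\ge\eps/C$, and the claim follows.

Thus $\Sigma$ is a compact subset of the open half disc. The real function $g|_\Sigma$ attains
its maximum, which contradicts the open mapping theorem.
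\end{proof}

\begin{theorem}\label{thm:uniq}
Consider two normalized pairs of class $w$ with the same spectral measure. If $\tau_0\le\tau_1$,
then $\xi_0\le\xi_1$ a.e. If $\tau_0=\tau_1$, the pairs are equivalent.
\end{theorem}

\begin{proof}
Applying Theorem~\ref{thm:comp} in both directions shows that $g=\cC(\xi_1-\xi_0)$ takes no
nonzero real value. If $g$ is not constant, it is open and takes no real value at all. Then
$\im g(\I)=\tau_1-\tau_0$ is nonzero, and $\im g$ has the same sign throughout $\C_+$. If $g$ is
constant, it vanishes. Then $Q_0=Q_1$, and Lemma~\ref{lem:det} applies.
\end{proof}

Combined with Remark~\ref{rem:schr} and Lemma~\ref{lem:genus}, this yields the following result.

\begin{corollary}\label{cor:bm}
Let $H_0$ and $H_1$ be any two Schr\"odinger operators satisfying Hypothesis~\ref{hyp}, with
solutions $\phi_0$ and $\phi_1$, and choose $w$ such that both pairs are of class $w$. If
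$\rho_0=\rho_1$, $E_0=E_1$, and $\tau_0=\tau_1$, then $H_1$ is a translate of $H_0$.

In particular, the normalized spectral measure and the number $\tau$ determine the operator up
to translation. If $\phi$ has order less than $p+1$, with $p$ odd, then $\rho$ and $p$ real
numbers do so, without any normalization.
\end{corollary}

\section{Solution of the inverse spectral problem}
\label{sec:inv}

Denote by $\cM_w$ the set of all measures $\rho$ such that
\be\label{defM}
\int_\R A_n(\lam)^2d\rho(\lam)<\infty\quad\text{for some counting function }n\in L^1_w.
\ee

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item If $\rho\in\cM_w$ and $h$ is real and continuous with $h=o(w)$ at $\pm\infty$, then
$\E^hd\rho\in\cM_w$.
\item If $\int\E^{-sw}d\rho<\infty$ for all $s>0$, then $\rho\in\cM_w$.
\item If $d\rho\ge\E^{sw}d\lam$ on a half-line for some $s>0$, then $\rho\notin\cM_w$.
\item If $\rho$ is supported by the jumps of a counting function in $L^1_w$, then $\rho\in\cM_w$.
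\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $A_{n+n'}=A_nA_{n'}$ and Lemma~\ref{lem:mult}. For the second, choose
$T_j\uparrow\infty$ with $\int_{|\lam|\ge T_j}\E^{-w/j}d\rho\le2^{-j}$ and apply the same lemma
with $\eta=1/j$ for $T_j\le|\lam|<T_{j+1}$. By Lemma~\ref{lem:circ}, every $A_n$ satisfies
$A_n^2\ge\E^{-sw}$ on a subset of infinite measure of each half-line, which gives the third claim.
The last one is clear.
\end{proof}

We begin the construction with measures of finite support.

\begin{lemma}\label{lem:fin}
For every $\rho$ of finite support and every $\tau\in\R$ there is a normalized pair of class $w$
with these data.
\end{lemma}

\begin{proof}
Let $\lam_1,\dots,\lam_N$ be the points of the support. For $r\in(0,\infty)^N$ take the trace
normed system on $\R$ whose Weyl functions at $0$ are $m_-=\infty$ and
$m_+=\sum r_j(\lam_j-z)^{-1}$, and let $\phi(z,0)=(0,1)^\top$. We can take $M=m_+$, so the
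spectral measure is $\sum r_j\delta_{\lam_j}$. By Theorem~\ref{thm:db}, $\phi$ is a polynomial
in $z$.

For $\vartheta\in\R$ let $Q$ be the function from Lemma~\ref{lem:mark} with
$\omega=\I\E^{\I\pi\vartheta}$. Define $\xi$ by \eqref{defxi}, using the branch with value
$\I\pi\vartheta$ at $\I$. The function $Q$ depends continuously on $(r,\vartheta)$. Indeed, along
a convergent sequence of parameters the solutions converge locally uniformly. So the points $c$
from Lemma~\ref{lem:mark} remain bounded, every limit of $(c,e)$ with $|e|=1$ is admissible for
the limiting parameters, and all of them give the same function.

The function $G$ in \eqref{defG} is rational with at most $N$ finite poles, so the polynomial
$\alpha$ has at most $N+1$ zeros. Hence $\log(Q/\I)$ has bounded imaginary part, and
\[
\log(Q/\I)=\cD\xi+w\,\cC\xi,\qquad |\xi-\vartheta|\le2N+3.
\]
It follows that $\xi$ is weak-$*$ continuous in $(r,\vartheta)$. Now replace $\phi$ by
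$\E^{\cD\xi/2}\phi$. Then $Q$ becomes $\I\exp(w\cC\xi)$, so the new pair is normalized. Its
spectral measure has the masses $r_j\E^{-\cD\xi(\lam_j)}$. The continuous map
\[
\big((\log r_j)_j,\ \vartheta\big)\mapsto\big((\log r_j-\cD\xi(\lam_j))_j,\ \im\cC\xi(\I)\big)
\]
of $\R^{N+1}$ differs by a bounded map from the linear one obtained on replacing $\xi$ by the
constant $\vartheta$. The latter is invertible because $\im\cC1(\I)>0$. By Brouwer's fixed point
theorem our map is onto.
\end{proof}

The next lemma provides the a priori estimate.

\begin{lemma}\label{lem:cpt}
Consider normalized pairs of class $w$ with data $(\rho_k,\tau_k)$, $k\in\N$, such that
\be\label{unif}
\sup_k|\tau_k|<\infty,\qquad C_*:=\sup_k\int_\R A_{n_*}^2d\rho_k<\infty
\ee
for some counting function $n_*\in L^1_w$. Then a subsequence of their counting functions $n_k$
converges in $L^1_w$.
\end{lemma}

\begin{proof}
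Let $G_{*,k}(z)=\I+\int(\lam-z)^{-1}A_{n_*}(\lam)^2d\rho_k(\lam)$ and
$\zeta_{*,k}=\pi^{-1}\arg(G_{*,k}/\I)$. Let $n^K$ be the counting functions from
Lemma~\ref{lem:mult}. Since $|G_{*,k}(\I)|\le1+C_*$, Lemmas~\ref{lem:D} and~\ref{lem:mult} give
a $K_0$, independent of $k$, such that
\[
|G_{*,k}(\I)|\,\E^{\cD\zeta_{*,k}}A_{n^K}^2\le1\quad\text{on }\R,\qquad K\ge K_0.
\]
By \eqref{key}, $\zeta_{*,k}+2n_*+2n^K$ is then a supersolution for $\rho_k$. Thus
Theorem~\ref{thm:comp} and \eqref{nK} show that for $K\ge K_0$ the function
\be\label{omit}
\cC n_k(z)-K(1-\I z)^{-1/2}+\cC\chi_{k,K}(z)
\ee
takes no positive value in $\C_+$, where $\chi_{k,K}$ satisfies $|\chi_{k,K}|\le|n_*|+2$.

Put $N_k=1+\|n_k\|_{L^1_w}$. The functions $n_k/N_k$ are monotone and bounded in $L^1_w$, hence
locally uniformly bounded. Passing to a subsequence we can assume that $N_k\to N\in[1,\infty]$,
that $n_k/N_k$ converges pointwise to a nondecreasing $\ell\in L^1_w$, and that
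\[
s=\lim_{T\to\infty}\lim_{k\to\infty}\frac1{N_k}\int_{|t|>T}\frac{|n_k(t)|\,dt}{|t|\,w(t)}
\]
exists. By monotonicity, $|n_k(t)|$ and $\operatorname{sign}(t)n_k(t)$ differ by at most
$2|n_k(0)|=O(N_k)$. Hence both tails contribute to the Cauchy integral with a positive sign, and
\[
N_k^{-1}\cC n_k\to\cC\ell+s
\]
locally uniformly in $\C_+$.

Suppose $s>0$. Choose $y_j\to\infty$, and then $k_j\to\infty$ so quickly that
$N_{k_j}^{-1}\cC n_{k_j}(y_jz)\to s$ locally uniformly. In \eqref{omit} take $k=k_j$ and
$K=\frac s2N_{k_j}\sqrt{y_j}$, replace $z$ by $y_jz$, and divide by $N_{k_j}$. The resulting
functions converge to $s-\frac s2(-\I z)^{-1/2}$. This limit is not constant and is positive at
$\I$, contradicting Hurwitz's theorem. So $s=0$, that is, $n_k/N_k\to\ell$ in $L^1_w$.

Suppose $N=\infty$. Then $\|\ell\|_{L^1_w}=1$, and $\im\cC\ell(\I)=0$ because the $\tau_k$ are
bounded. Hence $\ell$ is not constant, and
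\[
\cC\ell(\I)=\int_0^\infty\frac{t\,(\ell(t)-\ell(-t))}{(1+t^2)w(t)}\,dt>0.
\]
But the nonconstant function $\cC\ell$ is the limit of the functions \eqref{omit} with $K=K_0$,
divided by $N_k$. This again contradicts Hurwitz's theorem. So $N<\infty$ and $n_k\to N\ell$.
\end{proof}

\begin{lemma}\label{lem:lim}
In the situation of Lemma~\ref{lem:cpt}, suppose that $\rho_k\to\rho$ vaguely and $\tau_k\to\tau$.
Then there is a normalized pair of class $w$ with data $(\rho,\tau)$, and the Weyl quotients
$Q_k$ converge to its Weyl quotient locally uniformly in $\C_+$.
\end{lemma}

\begin{proof}
By the mean value inequality for $\log|F|$, a family of analytic functions with
\be\label{mv}
\log|F(z)|\le C\big(1+\big|\log|\im z|\big|\big)
\ee
on an open set is locally bounded there. We will use this three times.

Assume \eqref{std} for all $k$. By \eqref{alpha} we can take $\alpha_k=\E^{\cD\zeta_k/2}A_{n_k}$.
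Along a subsequence, $n_k$ converges in $L^1_w$ to a counting function $n$, and
$\zeta_k\to\zeta$ weak-$*$. Thus $G_k$ converges to a Herglotz--Nevanlinna function $G$ with
$|G(\I)|=1$. As $m_{+,k}+m_{-,k}=-1/G_k$ and $\re m_{-,k}(\I)=0$, we have $|m_{\pm,k}(\I)|\le1$.
So we can assume $m_{\pm,k}\to m_\pm$, where $m_++m_-=-1/G$.

The $n_k$ are locally uniformly bounded, so that $\alpha_k$ satisfies \eqref{mv} on bounded sets.
So does $\beta_k=-m_{-,k}\alpha_k$. Hence these functions converge locally uniformly in $\C$ to
the real entire functions $\alpha=\E^{\cD\zeta/2}A_n$ and $\beta=-m_-\alpha$.

We show that $\alpha$ and $\beta$ have no common zeros. Let $\alpha(\mu)=0$. Take a closed disc
$\Delta$ centered at $\mu$ which contains no other zero of $\alpha$, and a bounded open interval
$I\supset\Delta\cap\R$. By \eqref{Qloc},
\[
F_k(z)=\frac{G_k(z)}{\alpha_k(z)^2}-\int_I\frac{d\rho_k(\lam)}{\lam-z}
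\]
is meromorphic near $\Delta$. Its poles are the zeros of $\alpha_k$, with positive residues
$1/(\dot\alpha_k\beta_k)$. For large $k$ it is analytic and satisfies \eqref{mv} in a fixed
neighborhood of $\partial\Delta$. So the $F_k$ are uniformly bounded on $\partial\Delta$. This
bounds the sum of the residues in $\Delta$, and therefore each of them. Since $\mu$ is a limit of
zeros of $\alpha_k$, we conclude that $\dot\alpha(\mu)\beta(\mu)>0$.

Now let $\cH$ be the system with Weyl functions $m_\pm$ at $c$, and let
$\phi(z,c)=(\alpha(z),\beta(z))^\top$. As $m_++m_-\not\equiv0$, the whole interval is not
indivisible, and we have obtained a pair. The functions \eqref{defG} converge, so their measures
converge vaguely. Hence the measures of $G$ and $G^N$ are $\alpha^2d\rho$ and $\beta^2d\rho$,
and the spectral measure is $\rho$. Finally,
\[
G/\alpha^2=\lim Q_k=\I\exp\big(w\,\cC(\zeta+2n)\big),
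\]
so the pair is normalized and its invariant \eqref{deftau} equals $\tau$. By
Theorem~\ref{thm:uniq} the limit does not depend on the subsequence.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
For every weight $w$, the map $(\cH,\phi)\mapsto(\rho,\tau)$ is a bijection from the equivalence
classes of normalized pairs of class $w$ onto $\cM_w\times\R$.

Without normalization, $(\cH,\phi)\mapsto(\rho,E,\tau)$ is a bijection from the equivalence
classes of pairs of class $w$ onto the set of triples in which $\tau\in\R$, $E$ is real entire with
$E(\I)=0$, and $\E^{-E}d\rho\in\cM_w$.
\end{theorem}

\begin{proof}
For a normalized pair, $\alpha^2d\rho$ is the measure of $G$. So \eqref{alpha} gives
\[
\int_\R A_n^2\,\E^{\cD\zeta}(1+\lam^2)^{-1}d\rho<\infty,
\]
and $\rho\in\cM_w$ by Lemmas~\ref{lem:D} and~\ref{lem:M}. Injectivity is
Theorem~\ref{thm:uniq}.

Let $\rho\in\cM_w$, say $\int A_{n_*}^2d\rho<\infty$, and let $\tau\in\R$. Divide $[-k,k]$ into
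short intervals and move the mass of $\rho$ in each of them to one of its points. If the intervals
are short enough, the resulting measures $\rho_k$ converge vaguely to $\rho$ and satisfy
\eqref{unif}. Lemma~\ref{lem:fin} provides pairs with data $(\rho_k,\tau)$, and
Lemma~\ref{lem:lim} a pair with data $(\rho,\tau)$.

The second statement reduces to the first by the substitution $\phi\mapsto\E^{E/2}\phi$.
\end{proof}

Note that every pair, and by Lemmas~\ref{lem:M} and~\ref{lem:w} every measure, is covered by some
weight. Moreover, Lemma~\ref{lem:lim} is a continuity statement for the inverse map. For solutions
of finite order the theorem takes the form announced in the introduction.

\begin{theorem}\label{thm:genus}
Let $p$ be an odd positive integer. A measure $\rho$ is the spectral measure of a pair with $\phi$
of genus at most $p$ if and only if $\int A^2d\rho<\infty$ for some real entire function
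$A\not\equiv0$ of genus at most $p$ with only real zeros. This holds in particular if
$\log(1+\rho([-r,r]))=o(r^{p+1})$.

For such a pair and $w=w_p$ we have $E(z)=(1+z^2)\sum_{j=1}^{p-1}t_jz^{j-1}$. For each admissible
$\rho$, the invariants $(\tau,t_1,\dots,t_{p-1})$ map the set of equivalence classes of these
pairs bijectively onto $\R^p$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:M}, $\cM_{w_p}$ is invariant under multiplication by $\E^P$ for every real
polynomial $P$ of degree at most $p$, and it contains all measures of the stated growth. Now combine
Theorem~\ref{thm:main} with Lemma~\ref{lem:genus}.
\end{proof}

\begin{remark}
Let $\Lambda\subset\R$ have no finite accumulation point, and choose $w$ such that its counting
function lies in $L^1_w$. Since the zeros and poles of $G$ interlace, every pair whose spectral
measure has support $\Lambda$ is of class $w$. By the last part of Lemma~\ref{lem:M}, the norming
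constants of the normalized pairs with this spectrum are completely arbitrary, and together with
$\tau$ they determine the pair. For the spectrum of the harmonic oscillator we can take $w=w_1$.
Thus every potential with this spectrum is determined up to translation by $\tau$ and the norming
constants of a solution of genus at most one.
\end{remark}

\section{An example}
\label{sec:ex}

From now on let $w=1+z^2$. By Lemma~\ref{lem:genus}, a pair is normalized of class $w$ exactly when
$\phi$ has genus at most one. We will use the {\em reflection}
\be\label{refl}
\cH^\sharp=R\cH R,\qquad \phi^\sharp(z,x)=R\phi(-z,x),\qquad R=\diag(1,-1).
\ee
It replaces each of the functions $f=m_\pm,M,Q$ by $-f(-z)$. Hence it reflects $\rho$, replaces
$\xi(t)$ by $-\xi(-t)$, and changes the sign of $\tau$.

Let us solve the inverse problem for $d\rho=d\lam/\pi$. A first solution is the free Dirac system
on a half-line, given by $m_+=\I$, $m_-=0$, and $\alpha=1$. It has $Q=\I$ and $\xi=0$. Further
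solutions are the Stark operators $-d^2/dx^2-Fx$ on $\R$, $F>0$. For them
\[
\phi=\sqrt\pi F^{-1/6}\Ai(v),\qquad \theta=\sqrt\pi F^{-1/6}\Bi(v),\qquad v=-F^{1/3}x-F^{-2/3}z,
\]
and $M(z)=\I$. We refer to \cite[Chap.~9]{dlmf} for the properties of the Airy functions used here.

\begin{theorem}
Up to equivalence, the only pairs with spectral measure $d\lam/\pi$ and $\phi$ of genus at most one
are the free Dirac system, the Stark operators, and the reflections of the latter. In particular, a
Schr\"odinger operator with this spectral measure and $\phi$ of order less than two has
$(a,b)=\R$ and $q(x)=q_0-Fx$ with $F>0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:uniq} and \eqref{refl} it suffices to show that the Stark operators realize every
$\tau>0$. Put $\eps=F^{-2/3}$. The solution $u$ in the proof of Lemma~\ref{lem:mark} is
$\theta(\I,\cdot)$. Accordingly, consider
\[
j(s,\eps)=-\eps^{-1}\im\big(\Bi(s-\I\eps)^*\Bi'(s-\I\eps)\big),\qquad s\in\R.
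\]
This function extends continuously to $\eps=0$ with $j(s,0)=s\Bi(s)^2-\Bi'(s)^2$, and
$\partial_sj=|\Bi(s-\I\eps)|^2$. For every $\eps\ge0$ it changes sign, so it has a unique zero
$s(\eps)$, which is continuous in $\eps$. The Weyl quotient is
\[
Q_\eps(z)=\I+\frac{e_1\Bi+e_2\Bi'}{e_1\Ai+e_2\Ai'}\big(s(\eps)-\eps z\big),
\]
where the real direction $(e_1:e_2)$ makes the numerator vanish at $z=\I$. This direction is also
continuous for $\eps\ge0$, and $Q_0=\I$. For $\eps>0$ the poles of $Q_\eps$ interlace with the zeros
of $\Ai(s(\eps)-\eps z)$. Therefore $\xi_\eps(t)=O(1+|t|^{3/2})$ locally uniformly in $\eps\ge0$. By
dominated convergence, $\tau(\eps)$ is continuous on $[0,\infty)$, with $\tau(0)=0$.

For $\eps>0$ we have $\xi_\eps(t)\to+\infty$ as $t\to+\infty$. So Theorem~\ref{thm:uniq}, applied
to this pair and the Dirac system, gives $\xi_\eps\ge0$. Since $\Bi'(v)/\Bi(v)\sim\sqrt v$ on the
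ray $\arg v=-\pi/4$, we have $j(\eps,\eps)>0$, and thus $s(\eps)<\eps$, for large $\eps$. Hence the
number of poles of $Q_\eps$ in $(-\infty,2]$ is at least the number of zeros of $\Ai$ in
$(-\eps,0)$ minus one. It follows that $\xi_\eps\to\infty$ uniformly on $[2,\infty)$, and
$\tau(\eps)\to\infty$ as $\eps\to\infty$. This proves the first claim.

For a Schr\"odinger operator, $\cH$ has rank one and its range turns counterclockwise as $x$
increases. These properties are preserved by \eqref{equiv}, and they exclude the Dirac system and the
reflected Stark operators. The second claim now follows from Remark~\ref{rem:schr}.
\end{proof}

\section{Applications to Krein strings}
\label{sec:str}

Following \cite{ko1} and \cite{ko2}, consider a string
\[
-df'=\lam f\,dm\quad\text{on }(-\infty,l),\qquad l\le\infty,
\]
with a nonzero mass distribution $dm$. The left endpoint is an {\em entrance boundary} if
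$\int_{-\infty}^x(x-y)\,dm(y)<\infty$ for all $x<l$. In this case the solution
$\varphi(\lam,x)$ which tends to $1$ at $-\infty$ equals $\prod_j(1-\lam/\mu_j(x))$. Here the
$\mu_j(x)>0$ are the eigenvalues of the string on $(-\infty,x)$ with a Dirichlet condition at $x$,
and $\sum_j\mu_j(x)^{-1}<\infty$. The diagonal of the Green function is
$\varphi(\lam,x)^2\int_x^l\varphi(\lam,y)^{-2}dy$ for $\lam<0$. It extends to a Herglotz--Nevanlinna
function with measure $\varphi(\lam,x)^2d\sigma(\lam)$, where $\sigma$ is the spectral measure of the
string. Kotani showed that $\sigma$ determines the string up to translation \cite[Thm.~1]{ko2}.

\begin{theorem}\label{thm:kot}
A nonzero measure $\sigma$ on $[0,\infty)$ is the spectral measure of a string with an entrance
boundary if and only if there is a finite or infinite sequence of positive numbers $\mu_j$ with
\be\label{kot}
\sum_j\frac1{\mu_j}<\infty,\qquad
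\int_{[0,\infty)}\prod_j\Big(1-\frac\lam{\mu_j}\Big)^2d\sigma(\lam)<\infty.
\ee
This is the case whenever $\int\E^{-s\lam}d\sigma(\lam)<\infty$ for all $s>0$.
\end{theorem}

\begin{proof}
For a string we have $\int(1+\lam)^{-1}\varphi(\lam,x)^2d\sigma<\infty$. Choosing $x$ to the right of
some of the mass and omitting one factor of the product, we obtain \eqref{kot}.

Conversely, let $\rho$ be the even measure whose image under $t\mapsto t^2$ is $\sigma$. Then
$\rho\in\cM_w$ under either assumption. In the case of \eqref{kot} this holds because
$\prod(1-z^2/\mu_j)$ has genus at most one, and in the other case it follows from
Lemma~\ref{lem:M}. Take the normalized pair with spectral measure $\rho$ and $\tau=0$, in the form
\eqref{std}. Its reflection has the same data and also satisfies \eqref{std}. By
Theorem~\ref{thm:uniq} and Lemma~\ref{lem:det}, the functions $\xi$ and $m_\pm$ are odd and
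$\alpha^2$ is even. By Theorem~\ref{thm:db} we have $\cH=\cH^\sharp$, that is, $\cH=\diag(h_1,h_2)$.

Since $\xi$ is odd, so is $n$. As its jumps have height one, there is none at $0$. Thus $\alpha$ is
even and $\alpha(0)\ne0$. After applying a diagonal matrix $S$ we have
\[
\alpha(z)=\prod_j\Big(1-\frac{z^2}{\nu_j}\Big),\qquad \nu_j>0,\qquad \sum_j\frac1{\nu_j}<\infty,
\]
because $\alpha$ has genus at most one. Moreover, $\beta$ is odd, so $\phi(0,\cdot)=(1,0)^\top$. This
solution is square integrable near $a$. Hence $h_1$ is integrable near $a$, and $h_2$ is not.

Now use the standard correspondence between diagonal systems and strings (see \cite{kww}), given by
$dx=h_2$, $dm=h_1$, $\lam=z^2$, $f=Y_1$, and $f'=zY_2$. We obtain a string on an interval
$(-\infty,l)$ with finite mass near $-\infty$. Let $x_0$ correspond to $c$. We have $x_0<l$ because
$m_+$ is finite. The Dirichlet operator on $(-\infty,x_0)$ has the spectrum $\{\nu_j\}$, and its
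inverse has the kernel $x_0-\max(x,y)$. Taking the trace gives
\[
\int_{-\infty}^{x_0}(x_0-y)\,dm(y)=\sum_j\frac1{\nu_j}<\infty.
\]
So $-\infty$ is an entrance boundary and $\varphi(z^2,x_0)=\alpha(z)$. It follows that
$\varphi(z^2,\cdot)=\phi_1(z,\cdot)$. The diagonal of the Green function of the string is
$\phi_1\psi_1/z$, and $\phi_1\psi_1$ has the even measure $\phi_1^2d\rho$. In view of
\[
\frac12\Big(\frac1{t-z}+\frac1{-t-z}\Big)=\frac{z}{t^2-z^2},
\]
the spectral measure of the string is $\sigma$.
\end{proof}

By Bernstein's theorem, every nonzero completely monotone function on $(0,\infty)$ is therefore the
Laplace transform of the spectral measure of such a string, however fast it blows up at the origin.

\appendix

\section{Weights and Cauchy integrals}
\label{app}

Throughout this appendix, $C$ denotes constants which depend only on $w$.

\begin{lemma}\label{lem:w}
For every locally bounded function $h$ on $\R$ there is a weight with $w\ge h$.
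\end{lemma}

\begin{proof}
By interpolating suitable values at the integers, choose a smooth even function $\chi$ with
$0<\chi\le(1+|h|)^{-1}$ which is constant near $0$, is nonincreasing on $[0,\infty)$, and has a bounded
derivative. Let $V_0=-\log\chi$. By Carleman's theorem \cite[Chap.~IV]{gai}, a continuous function on
$\R$ can be approximated by entire functions within any prescribed positive continuous error. Applying
this to $(V_0'(t)/t)^{1/2}$ and symmetrizing, we find an even real entire $P$ with
$|tP(t)^2-V_0'(t)|\le\E^{-|t|}$. Then $V(z)=V_0(0)+1+\int_0^ztP(t)^2dt$ is even and nondecreasing on
$[0,\infty)$. On $\R$ it satisfies $V\ge V_0$ and $|V'|\E^{-V}\le|\chi'|+1$. So $w=(1+z^2)\E^V$ is a
weight with the required property.
\end{proof}

For every weight we have
\be\label{basic}
\int_{|t-\lam|>1}\frac{dt}{w(t)|t-\lam|}
+\int_{|t-\lam|<1}\frac{|w(t)^{-1}-w(\lam)^{-1}|}{|t-\lam|}\,dt\le\frac{C}{1+|\lam|},\qquad\lam\in\R.
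\ee
For the first integral this follows from $w(t)\ge1+t^2$. In the second, the numerator is bounded both by
$C|t-\lam|$ and by $C(1+|\lam|)^{-2}$, hence by their geometric mean.

\begin{lemma}\label{lem:D}
For bounded real $\zeta$ the function $\cD\zeta$ is real entire, and
\[
|\cD\zeta(\lam)|\le C\|\zeta\|_\infty\frac{w(\lam)}{1+|\lam|},\qquad\lam\in\R.
\]
If $\zeta_k\to\zeta$ weak-$*$, then $\cD\zeta_k\to\cD\zeta$ locally uniformly in $\C$.
\end{lemma}

\begin{proof}
The kernel in \eqref{defD} is real entire in $z$ and $O((1+t^2)^{-1})$ locally uniformly in $z$. This
gives all claims except for the estimate. After division by $w(\lam)$, the integral of the modulus of
the kernel is bounded by the left-hand side of \eqref{basic} plus
\[
\frac1{w(\lam)}\left(1+\int_{|t-\lam|>1}\Big|\frac1{t-\lam}-\frac t{1+t^2}\Big|\,dt\right)
\le\frac{C\log(2+|\lam|)}{1+\lam^2}.\qedhere
\]
\end{proof}

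\begin{lemma}\label{lem:circ}
Let $\xi\in L^1_w$ and $\eps>0$. For all $r\in[R,2R]$ outside a set of measure $o(R)$ as $R\to\infty$,
we have $|\cC\xi(z)|<\eps$ whenever $z\in\C_+$ and $|z|=r$.
\end{lemma}

\begin{proof}
Let $v=\xi/w$. The range $|t|>4R$ contributes at most $2\int_{|t|>4R}|v(t)/t|\,dt=o(1)$. The restriction
of $v$ to $[-4R,4R]$ has $L^1$ norm $o(R)$. The maximal function of a Cauchy integral over the cones
$|\re z-x|\le\im z$ is of weak type $(1,1)$ (see \cite[Chaps.~I and~III]{gar}). For this restriction it
therefore exceeds $\eps/2$ only on a set of $x$ of measure $o(R)$. It remains to note that the
semicircle $|z|=r$ lies in the union of the cones at $r$ and $-r$.
\end{proof}

Our last lemma obtains small entire functions by rounding a smooth distribution of zeros, a device
familiar from the theory of multipliers \cite[Chap.~X]{koo}.

\begin{lemma}\label{lem:mult}
For all sufficiently large $K$ there is a counting function $n^K\in L^1_w$ such that
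\be\label{nK}
\cC n^K(z)=K(1-\I z)^{-1/2}-\cC r^K(z),\qquad 0\le r^K<1,
\ee
and
\[
\log|A_{n^K}(\lam)|\le-\frac{K\,w(\lam)}{4(1+|\lam|)^{1/2}},\qquad\lam\in\R.
\]
Moreover, if $\eta\ge0$ is bounded and tends to zero at $\pm\infty$, there is a counting function
$n\in L^1_w$ with $|A_n|\le\E^{-\eta w}$ on $\R$.
\end{lemma}

\begin{proof}
Let $K\ge2$ and let $u\in C^1(\R)$ satisfy $|u|,|u'|\le2$, with $wu\in L^1_w$ nondecreasing. Put
$n=\floor{Kwu}$ and $r=Kwu-n$. We first show that, away from the jumps of $n$,
\be\label{round}
\re\cC r(\lam+\I0)\le\frac{C\log K}{1+|\lam|}.
\ee
By \eqref{basic} it suffices to bound
\be\label{rest}
\frac1{w(\lam)}\int_0^1\frac{r(\lam+s)-r(\lam-s)}{s}\,ds
\ee
from above. As $1/w$ is Lipschitz, we have $w(t)\le2w(\lam)$ and $|w'(t)|\le Cw(\lam)^2$ whenever
$|t-\lam|\le1/(Cw(\lam))$. Since $0\le r<1$ and $n$ is nondecreasing, this gives
\[
r(\lam+s)-r(\lam-s)\le\min\big(1,\,CKw(\lam)^2s\big).
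\]
So \eqref{rest} is at most $(1+\log(CKw(\lam)^2))/w(\lam)$, and \eqref{round} follows.

For $0<\kappa\le\frac12$ we have $(1-\I z)^{-\kappa}=\cC(wu_\kappa)(z)$, where
\[
u_\kappa(t)=\pi^{-1}(1+t^2)^{-\kappa/2}\sin(\kappa\arctan t).
\]
Here $|u_\kappa|,|u_\kappa'|\le1$, the function $wu_\kappa$ is increasing, and its norm in $L^1_w$ is
bounded uniformly in $\kappa$. Furthermore,
\[
\re(1-\I\lam)^{-\kappa}\ge\tfrac12(1+|\lam|)^{-\kappa}.
\]
Since $\log|A_n|=-w\re\cC n$ on $\R$, the choice $u=u_{1/2}$ and \eqref{round} prove the first claim.

For the second, choose $T_j\uparrow\infty$, $j\ge1$, with $\eta(\lam)\le2^{-j}$ for $|\lam|\ge T_j$, and
$\kappa_j\in(0,\frac12]$ with $(1+T_j)^{\kappa_j}\le2$. Take $u=u_{1/2}+\sum_j2^{-j}u_{\kappa_j}$. Then
$\re\cC(wu)(\lam)\ge2^{-j-2}$ for $|\lam|\le T_j$, and hence
\[
\re\cC(wu)(\lam)\ge c\big(\eta(\lam)+(1+|\lam|)^{-1/2}\big)
\]
for some $c>0$. By \eqref{round}, $n=\floor{Kwu}$ has the required property once $K$ is large.
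\end{proof}

\end{document}
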